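\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Existence of Saddle Points for Spherical Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gustafson, Meinert, and Melcher proved that the micromagnetic energy of a spherical shell with perpendicular anisotropy has two types of saddle points of degree zero. We give an elementary proof of this result. Both types are found by shooting between zero and an explicit barrier for the profile equation. Their instability follows from a formula for the second variation in which the anisotropy constant $\kappa$ does not appear. The argument uses no heat flow, blowup analysis, or perturbation theory. It also gives explicit ranges: $\kappa\geq 50$ for the first type and $\kappa\geq 3.78$ for the second.
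\end{abstract}

\maketitle

\section{Introduction and Main Results}

The magnetization $\bm m\colon\Sph\to\Sph$ of a thin spherical shell with perpendicular anisotropy has the energy
\begin{equation}\label{eq:energy}
    \mathcal E(\bm m)=\frac12\int_{\Sph}|\nabla\bm m|^2+\kappa\bigl(1-\langle\bm m,\bm\nu\rangle^2\bigr)\dd\sigma\,.
\end{equation}
Here $\bm\nu(x)=x$ is the outer normal, and $\kappa>0$ weighs anisotropy against exchange. The model is due to Kravchuk et al.~\cite{kravchuk}, who showed that the curvature of the shell can stabilize skyrmions. These have vanishing mapping degree
\begin{equation*}
    Q(\bm m)=\frac1{4\pi}\int_{\Sph}\bm m^*\mathrm d\sigma\,.
\end{equation*}

The first rigorous results on $\mathcal E$ concerned minimizers. Di~Fratta, Slastikov, and Zarnescu~\cite{difratta} identified $\pm\bm\nu$ as the ground states for $\kappa>4$. Minimizers of degree zero were constructed by Melcher and Sakellaris~\cite{melcher} and, among axisymmetric maps, by Schroeder~\cite{schroeder}. Gustafson, Meinert, and Melcher~\cite{gmm}, see also~\cite{meinert}, then found two families of \emph{saddle points}, that is, of critical points that are neither local minimizers nor local maximizers in $H^1(\Sph,\Sph)$. The first family exists for all $\kappa$ above some $\kappa_0\geq4$, and the second for all $\kappa$ above some $\kappa_1<4$.

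We reprove both results. An axisymmetric map with \emph{profile} $h\colon[0,\pi]\to\R$ is given in spherical coordinates by
\begin{equation*}
    \bm m=\bm\Psi(h(\theta),\varphi)\,,\qquad \bm\Psi(h,\varphi)=(\sin h\cos\varphi,\ \sin h\sin\varphi,\ \cos h)^T\,.
\end{equation*}
Following~\cite{gmm}, we call it \emph{hemispheric} if also $\bm m(-x)=\bm m(x)$ for all $x\in\Sph$.

\begin{theorem}\label{theo:first}
    For every $\kappa\geq50$, the functional $\mathcal E$ has a smooth hemispheric saddle point of degree zero whose profile satisfies $h(0)=h(\pi)=0$.
\end{theorem}

This is the saddle point of first type. The second type differs from it in that the profile makes a full turn between the poles.

\begin{theorem}\label{theo:second}
    For every $\kappa\geq3.78$, the functional $\mathcal E$ has a smooth hemispheric saddle point of degree zero whose profile satisfies $h(0)=0$ and $h(\pi)=2\pi$. It is distinct from every axisymmetric map with $h(0)=h(\pi)$, and hence from any saddle point of first type.
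\end{theorem}

\begin{remark}[Comparison of the statements]
    These theorems contain Theorems 1.1 and 1.2 of~\cite{gmm}, with $\kappa_0=50$ and $\kappa_1=3.78$. The thresholds in~\cite{gmm} are not explicit, and the hemispheric symmetry is left open there for $\kappa<4$. We have not optimized our constants, and we do not address the conjecture of~\cite{gmm} that one can take $\kappa_0=4$.
\end{remark}

The proof in~\cite{gmm} adapts Struwe's theory of the harmonic map heat flow~\cite{struwe} to $\mathcal E$. Bubbling is excluded by a blowup analysis and a parabolic comparison principle. The instability of the limit rests on monotonicity properties of its profile and, for the first type, on two-sided estimates for the width of the domain wall as $\kappa\to\infty$. The range $\kappa<4$ needs a separate argument, based on the implicit function theorem and the spectral theory of a singular Sturm--Liouville operator.

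We replace all of this by two computations for the angle $u=h-\theta$ between $\bm m$ and $\bm\nu$. First, $\arctan(a\tan\theta)$ is a barrier for $u$ as soon as $\kappa\geq2a+2/a^2$. This produces a critical point whose type is decided by the sign of $a$. Second, the profile equation eliminates $\kappa$ from the second variation in the direction $u'\sin\theta$, which becomes
\begin{equation*}
    -\int_0^\pi\bigl(u'^2\sin^2\theta-\sin^2u+2u'\sin^2u\bigr)\sin\theta\dd\theta\,.
\end{equation*}
For $a=-1/5$ and $a=5/4$, the barrier alone forces this expression to be negative. No monotonicity or asymptotic information on $u$ is needed.

Several ingredients are borrowed. The hemispheric class and the test function $u'\sin\theta$ come from~\cite{gmm}, as does the use of barriers for this problem: the cases $a=\pm1$ correspond to the wedges used there. The equation for $u$ appears in~\cite{kravchuk}. Our existence proof is the classical truncation argument for lower and upper solutions~\cite{decoster}, written out in full. Barriers of arctangent type and the variable $\ln\tan(\theta/2)$ are familiar from equivariant harmonic maps~\cite{chang,bizon}. Varying along conformal vector fields goes back to Lawson and Simons~\cite{lawson}; see~\cite{cheng} for the Ginzburg--Landau energy. What we add is the barrier inequality of Lemma~\ref{lemma:barrier}, the identity of Lemma~\ref{lemma:identity}, and the observation that together they suffice.

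\section{Preliminaries and Notation}

\subsection{General setting}

A map $\bm m\in H^1(\Sph,\Sph)$ is a critical point of $\mathcal E$ if it solves
\begin{equation}\label{eq:EL}
    \Delta\bm m+|\nabla\bm m|^2\bm m+\kappa\langle\bm m,\bm\nu\rangle\bigl(\bm\nu-\langle\bm m,\bm\nu\rangle\bm m\bigr)=0
\end{equation}
weakly, with test functions in $H^1\cap L^\infty(\Sph,\R^3)$. The letter $K$ stands for constants that may depend on $\kappa$ and $a$ and may change from line to line.

\subsection{Notation on the sphere}

We use the coordinate $s=\ln\tan(\theta/2)\in\R$. The northern hemisphere is $s\leq0$, and $s\mapsto-s$ corresponds to $\theta\mapsto\pi-\theta$. A dot denotes $\mathrm d/\mathrm ds$ and a prime $\mathrm d/\mathrm d\theta$. With the abbreviations
\begin{equation*}
    S=\sin\theta=\frac1{\cosh s}\,,\qquad C=\cos\theta=-\tanh s\,,
\end{equation*}
the metric is $S^2(\mathrm ds^2+\mathrm d\varphi^2)$, and
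\begin{equation*}
    \dot\theta=S\,,\qquad\dot S=SC\,,\qquad\dot C=-S^2\,.
\end{equation*}
When an argument is displayed, it is $\theta$ for the profile $h$ and $s$ for all other functions of latitude.

\subsection{Axisymmetric maps}

For $u\in C^\infty(\R)$ we put $h=\theta+u$ and define $\bm m=\bm m_u=\bm\Psi(h,\varphi)$ away from the poles. Then $S^2|\nabla\bm m|^2=\dot h^2+\sin^2h$ and $\langle\bm m,\bm\nu\rangle=\cos u$, so that
\begin{equation}\label{eq:reduced}
    \mathcal E(\bm m_u)=\pi\int_\R\dot h^2+\sin^2h+\kappa S^2\sin^2u\dd s\,.
\end{equation}
The unit vector $\bm e=\partial_h\bm\Psi(h,\varphi)$ satisfies $\bm\nu=\cos u\,\bm m-\sin u\,\bm e$ and
\begin{equation*}
    S^2\Delta\bm m=\partial_s^2\bm m+\partial_\varphi^2\bm m=(\ddot h-\sin h\cos h)\,\bm e-(\dot h^2+\sin^2h)\,\bm m\,.
\end{equation*}
Hence, away from the poles, \eqref{eq:EL} is equivalent to $\ddot h=\sin h\cos h+\kappa S^2\sin u\cos u$. Since $\ddot h=SC+\ddot u$, this reads
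\begin{equation}\label{eq:ODE}
    \ddot u=F(s,u)\,,
\end{equation}
where
\begin{align}
    F(s,u)&=\sin u\,\bigl(\cos(u+2\theta)+\kappa S^2\cos u\bigr)\label{eq:F1}\\
    &=\bigl(1+(\kappa-2)S^2\bigr)\sin u\cos u-2SC\sin^2u\,.\label{eq:F2}
\end{align}
We write $F_s$ and $F_u=\cos(2u+2\theta)+\kappa S^2\cos2u$ for the partial derivatives of $F$, and we note that
\begin{equation}\label{eq:Fbounds}
    |F|\leq(1+\kappa)|\sin u|\,,\qquad|F_u|\leq1+\kappa\,.
\end{equation}
A solution $u$ of \eqref{eq:ODE} on $\R$ will be called \emph{regular} if $|\sin u|+|\dot u|\leq KS$ for some $K$.

\begin{lemma}\label{lemma:critical}
    If $u$ is a regular solution, then $\bm m_u$ extends to a smooth critical point of $\mathcal E$, and
    \begin{equation}\label{eq:degree}
        Q(\bm m_u)=\tfrac12\bigl(\cos h(0)-\cos h(\pi)\bigr)\,.
    \end{equation}
\end{lemma}
\begin{proof}
    As $\dot u$ is integrable and $\sin u$ decays, $u$ has limits in $\pi\mathbb Z$ at $\pm\infty$. So $\bm m=\bm m_u$ is continuous at the poles. Moreover $|\dot h|+|\sin h|\leq KS$, so $\nabla\bm m$ is bounded. Away from the poles, \eqref{eq:EL} therefore has the form $\Delta\bm m=\bm f$ with $\bm f$ bounded. Multiply by a smooth test function and apply Green's formula outside two polar caps of radius $\varepsilon$. The boundary terms are $O(\varepsilon)$, so $\Delta\bm m=\bm f$ holds weakly on $\Sph$. By density, all test functions in $H^1$ are allowed, and $\bm m$ is a critical point.

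    Linear elliptic regularity gives $\bm m\in W^{2,p}$ for all $p<\infty$. Thus $\bm m\in C^{1,\gamma}$ for $0<\gamma<1$, and repeated use of Schauder's theorem shows that $\bm m$ is smooth. Finally, \eqref{eq:degree} follows from $\bm m^*\mathrm d\sigma=\sin h\dd h\wedge\mathrm d\varphi$.
\end{proof}

\subsection{The second variation}

For a regular solution $u$, consider the quadratic form
\begin{equation*}
    q(g)=\int_\R\dot g^2+F_u(s,u)\,g^2\dd s\,,
\end{equation*}
which is continuous on $H^1(\R)$ by \eqref{eq:Fbounds}.

\begin{lemma}\label{lemma:saddle}
    If $q$ takes a negative value on $H^1(\R)$, then $\bm m_u$ is a saddle point.
\end{lemma}
\begin{proof}
    Let $g\in C_c^\infty(\R)$. The maps $\bm m_{u+tg}$ agree with $\bm m_u$ near the poles and converge to it in $C^1$ as $t\to0$. By \eqref{eq:reduced} and \eqref{eq:ODE},
    \begin{equation*}
        \mathcal E(\bm m_{u+tg})=\mathcal E(\bm m_u)+\pi t^2q(g)+o(t^2)\,.
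    \end{equation*}
    It is thus enough that $q$ takes both signs on $C_c^\infty(\R)$. It takes a negative value by density. It also takes a positive value, since for $g\neq0$ and large $\lambda$
    \begin{equation*}
        q\bigl(g(\lambda\,\cdot)\bigr)\geq\lambda\|\dot g\|_{L^2}^2-\frac{1+\kappa}{\lambda}\|g\|_{L^2}^2>0\,.\qedhere
    \end{equation*}
\end{proof}

We evaluate $q$ at $\dot u=u'\sin\theta$. This variation translates $u$ in $s$, and so moves the domain wall towards a pole.

\begin{lemma}\label{lemma:identity}
    If $u$ is a regular solution, then $\dot u\in H^1(\R)$ and
    \begin{equation}\label{eq:identity}
        q(\dot u)=-\int_0^\pi S^3u'^2-S\sin^2u+2Su'\sin^2u\dd\theta\,.
    \end{equation}
\end{lemma}
\begin{proof}
    In the combination $F_s-2CF$ the terms containing $\kappa$ cancel. Indeed, by \eqref{eq:F1},
    \begin{equation*}
        F_s-2CF=-2\sin u\,\bigl(S\sin(u+2\theta)+C\cos(u+2\theta)\bigr)=-2\sin u\cos(u+\theta)\,.
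    \end{equation*}
    Differentiating \eqref{eq:ODE} and using $F=\ddot u$, we get
    \begin{equation*}
        -\dddot u+F_u\dot u=-F_s=-2C\ddot u+2\sin u\,(C\cos u-S\sin u)\,.
    \end{equation*}
    By regularity and \eqref{eq:Fbounds}, the functions $\sin u$, $\dot u$, and $\ddot u$ are $O(S)$. So $\dot u\in H^1(\R)$, and we may multiply by $\dot u$ and integrate by parts without boundary terms:
    \begin{align*}
        q(\dot u)&=\int_\R C\,\frac{\mathrm d}{\mathrm ds}\bigl(\sin^2u-\dot u^2\bigr)-2S\dot u\sin^2u\dd s\\
        &=\int_\R S^2\bigl(\sin^2u-\dot u^2\bigr)-2S\dot u\sin^2u\dd s\,.
    \end{align*}
    Substituting $\dot u=Su'$ and $\mathrm ds=\mathrm d\theta/S$ gives \eqref{eq:identity}.
\end{proof}

\section{Existence of Saddle Points}

\subsection{Hemispheric maps}

Fix $a\neq0$. On the northern hemisphere $s\leq0$ we define
\begin{equation*}
    b=\arctan(a\tan\theta)\,,\qquad D=C^2+a^2S^2\,,
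\end{equation*}
with the limiting value $b(0)=\frac\pi2\operatorname{sgn}a$ at the equator. Then $b$ is smooth, $D$ lies between $1$ and $a^2$, and
\begin{equation}\label{eq:b}
    \cos b=\frac C{\sqrt D}\,,\qquad\sin b=\frac{aS}{\sqrt D}\,,\qquad\dot b=\frac{aS}D\,.
\end{equation}

\begin{lemma}\label{lemma:barrier}
    If $\kappa\geq2a+2/a^2$, then $a\,\bigl(F(s,b)-\ddot b\bigr)\geq0$ for all $s\leq0$.
\end{lemma}
\begin{proof}
    From \eqref{eq:F2}, \eqref{eq:b}, and $\dot D=2(a^2-1)S^2C$ we obtain
    \begin{equation*}
        F(s,b)=\frac{aSC}D+\frac{aS^3C}D(\kappa-2-2a)\,,\qquad\ddot b=\frac{aSC}D-\frac{aS^3C}D\cdot\frac{2(a^2-1)}D\,.
    \end{equation*}
    As $D$ lies between $1$ and $a^2$, we have $(a^2-1)/D\geq(a^2-1)/a^2$, whichever sign $a^2-1$ has. Since $C\geq0$, it follows that
    \begin{equation*}
        a\,\bigl(F(s,b)-\ddot b\bigr)\geq\frac{a^2S^3C}D\Bigl(\kappa-2a-\frac2{a^2}\Bigr)\geq0\,.\qedhere
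    \end{equation*}
\end{proof}

\begin{proposition}\label{prop:existence}
    If $\kappa\geq2a+2/a^2$, then \eqref{eq:ODE} has a regular solution $u$ that lies between $0$ and $b$ for $s\leq0$ and satisfies
    \begin{equation}\label{eq:symmetry}
        u(s)+u(-s)=\pi\operatorname{sgn}a\qquad\text{for all }s\in\R\,.
    \end{equation}
    The map $\bm m_u$ is a smooth hemispheric critical point of degree zero. Its profile satisfies $h(0)=0$, while $h(\pi)=0$ for $a<0$ and $h(\pi)=2\pi$ for $a>0$.
\end{proposition}
\begin{proof}
    Let $(\alpha,\beta)=(0,b)$ if $a>0$ and $(\alpha,\beta)=(b,0)$ if $a<0$. By Lemma~\ref{lemma:barrier} and $F(s,0)=0$, we have on $(-\infty,0]$
    \begin{equation}\label{eq:subsuper}
        \alpha\leq\beta\,,\qquad\ddot\alpha\geq F(s,\alpha)\,,\qquad\ddot\beta\leq F(s,\beta)\,.
    \end{equation}
    Let $\tilde F(s,y)$ be the value of $F(s,\cdot)$ at the point of $[\alpha(s),\beta(s)]$ nearest to $y$. By \eqref{eq:Fbounds} and \eqref{eq:b}, the continuous function $\tilde F$ is uniformly Lipschitz in $y$, and
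    \begin{equation*}
        |\tilde F(s,y)|\leq(1+\kappa)|\sin b|\leq KS\,.
    \end{equation*}

    We shoot from the equator. For $p\in\R$, let $v_p$ be the solution on $(-\infty,0]$ of
    \begin{equation*}
        \ddot v=\tilde F(s,v)\,,\qquad v(0)=b(0)\,,\qquad\dot v(0)=p\,.
    \end{equation*}
    Then
    \begin{equation*}
        \lim_{s\to-\infty}\dot v_p(s)=p-\int_{-\infty}^0\tilde F(s,v_p)\dd s\,.
    \end{equation*}
    The integral is a bounded function of $p$, and it is continuous by dominated convergence. Hence the limit vanishes for some $p$, and we set $u=v_p$ for this $p$. Integrating from $-\infty$ gives
    \begin{equation}\label{eq:decay}
        |\dot u(s)|\leq K\int_{-\infty}^sS=K\theta\leq\tfrac\pi2KS\qquad\text{for }s\leq0\,.
    \end{equation}

    Next, let $w$ be either $u-\beta$ or $\alpha-u$. Then $w(0)\leq0$, and $\dot w\to0$ as $s\to-\infty$. By \eqref{eq:subsuper} and the definition of $\tilde F$, we have $\ddot w\geq0$ wherever $w>0$. Suppose that $w$ is positive somewhere. Since $w(0)\leq0$, there is a point $s_0$ with $w(s_0)>0>\dot w(s_0)$. To the left of $s_0$, convexity keeps $w\geq w(s_0)$ and $\dot w\leq\dot w(s_0)<0$, which contradicts $\dot w\to0$. Therefore $\alpha\leq u\leq\beta$. In particular, $u$ solves \eqref{eq:ODE} for $s\leq0$, and $|\sin u|\leq|\sin b|\leq KS$.

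    Extend $u$ to $\R$ by \eqref{eq:symmetry}. The extension is $C^1$ because $2u(0)=\pi\operatorname{sgn}a$. It solves \eqref{eq:ODE} because $F(-s,\pm\pi-u)=-F(s,u)$ by \eqref{eq:F2}. It is regular by \eqref{eq:decay} and symmetry, so Lemma~\ref{lemma:critical} applies.

    Since $b\to0$ as $s\to-\infty$, we have $h(0)=0$. By \eqref{eq:symmetry}, the sum $h(\theta)+h(\pi-\theta)$ equals $0$ for $a<0$ and $2\pi$ for $a>0$. This gives the value of $h(\pi)$, and $Q(\bm m_u)=0$ by \eqref{eq:degree}. It also gives $\bm\Psi(h(\pi-\theta),\varphi+\pi)=\bm\Psi(h(\theta),\varphi)$, so $\bm m_u$ is hemispheric.
\end{proof}

For this solution, the integrand in \eqref{eq:identity} is symmetric about the equator. Thus $q(\dot u)=-2(X-Y+Z)$, where
\begin{equation*}
    X=\int_0^{\pi/2}S^3u'^2\dd\theta\,,\qquad Y=\int_0^{\pi/2}S\sin^2u\dd\theta\,,\qquad Z=\int_0^{\pi/2}2Su'\sin^2u\dd\theta\,.
\end{equation*}
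By Lemma~\ref{lemma:saddle}, the map $\bm m_u$ is a saddle point provided that
\begin{equation}\label{eq:criterion}
    X-Y+Z>0\,.
\end{equation}
To estimate $Z$ we use the odd increasing function $G(y)=y-\sin y\cos y$, whose derivative is $2\sin^2y$. An integration by parts gives
\begin{equation}\label{eq:Z}
    Z=\frac\pi2\operatorname{sgn}a-\int_0^{\pi/2}C\,G(u)\dd\theta\,.
\end{equation}
We will also use $\int_0^{\pi/2}S^3\dd\theta=\frac23$.

\subsection{Saddle points of first type. Proof of Theorem~\ref{theo:first}}

For the first type, the barrier makes the wall steep, so that $X$ outweighs the other two terms.

\begin{proof}[Proof of Theorem~\ref{theo:first}]
    Take $a=-\frac15$. Then $2a+2/a^2<50\leq\kappa$, so Proposition~\ref{prop:existence} applies, and only \eqref{eq:criterion} remains to be checked. On the northern hemisphere we have $0\geq u\geq b\geq-\frac15\tan\theta$.

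    As $G(u)\leq0$, formula \eqref{eq:Z} gives $Z\geq-\frac\pi2$. Next, $|\tan u|\leq|\tan b|\leq1/(5C)$ implies $\sin^2u\leq1/(1+25C^2)$. Hence
    \begin{equation*}
        Y\leq\int_0^1\frac{\mathrm dc}{1+25c^2}<\frac\pi{10}\,.
    \end{equation*}
    Finally, integration by parts gives
    \begin{equation*}
        -\int_0^{\pi/2}S^3u'\dd\theta=\frac\pi2+3\int_0^{\pi/2}S^2Cu\dd\theta\geq\frac\pi2-\frac35\int_0^{\pi/2}S^3\dd\theta=\frac\pi2-\frac25\,.
    \end{equation*}
    By the Cauchy--Schwarz inequality, $X\geq\frac32\bigl(\frac\pi2-\frac25\bigr)^2>2$. Altogether,
    \begin{equation*}
        X-Y+Z>2-\frac{3\pi}5>0\,.\qedhere
    \end{equation*}
\end{proof}

\subsection{Saddle points of second type. Proof of Theorem~\ref{theo:second}}

For the second type, $Z$ is positive and already exceeds $Y$.

\begin{proof}[Proof of Theorem~\ref{theo:second}]
    Take $a=\frac54$. Then $2a+2/a^2=3.78\leq\kappa$, so Proposition~\ref{prop:existence} applies. Clearly $X\geq0$ and $Y\leq1$. Formula \eqref{eq:Z} holds equally with $b$ in place of $u$, and $G(u)\leq G(b)$. Using \eqref{eq:b} and $D\leq a^2$, we find
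    \begin{equation*}
        Z\geq\int_0^{\pi/2}2Sb'\sin^2b\dd\theta=2a^3\int_0^{\pi/2}\frac{S^3}{D^2}\dd\theta\geq\frac4{3a}=\frac{16}{15}>1\,.
    \end{equation*}
    This proves \eqref{eq:criterion}.

    An axisymmetric map determines its continuous profile up to a constant in $2\pi\mathbb Z$, and so it determines $h(\pi)-h(0)$. Here this number is $2\pi$, which gives the last assertion.
\end{proof}

\begin{remark}
    In Theorem~\ref{theo:first} we have $0\leq h\leq\theta$ on $[0,\frac\pi2]$. The saddle point $-\bm m_u$, with profile $\pi+h$, therefore lies in the first wedge of~\cite{gmm}. For $\kappa\geq4$, the proof of Theorem~\ref{theo:second} also works with $a=1$, and it then gives their second wedge $\theta\leq h\leq2\theta$. We make no uniqueness claim within either wedge.

    The map of Theorem~\ref{theo:first} takes values in a closed hemisphere, whereas that of Theorem~\ref{theo:second} is onto. Hence the two types remain distinct under all rotations and reflections of domain and target.
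\end{remark}

\end{document}
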